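# Enumerating Polygonalizations with Polynomial Delay and Polynomial Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** A polygonalization of a planar point set is a simple polygon whose vertices are exactly the given points. Listing all of them is a basic task in computational geometry, and it has been open whether this can be done with polynomial delay. The best known output-sensitive bound is polynomial, but not linear, in the number of solutions.

We give a deterministic algorithm with polynomial delay and polynomial space for points in general position. For $n$ points, $k$ of which lie inside the convex hull, the delay after polynomial preprocessing is $O(k\log^2 k)$, independent of $n$. The same method lists non-crossing Hamiltonian paths and non-crossing perfect matchings with delay $O(n\log^2 n)$ in polynomial space.

## 1 Introduction

Polygonalizations, or non-crossing Hamiltonian cycles, are the ways of connecting a point set into a single shape. They include the optimal Euclidean traveling salesman tours, they form the search space of area optimization problems, and they serve as test inputs for geometric software [4]. Their number varies widely. Points in convex position have one, a triangle with a point inside has three, and other sets have exponentially many.

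We consider the following problems. All point sets are in general position, meaning that no three points are collinear.

**Problem 1 (Polygonalization Enumeration).** Given a set $A$ of $n$ points in the plane, list all simple polygons with vertex set $A$.

**Problem 2 (Path and Matching Enumeration).** Given $A$, list all its non-crossing Hamiltonian paths, or all its non-crossing perfect matchings.

Since the number $N$ of solutions can be exponential, we measure the *delay*: the longest time spent before the first output, between two outputs, or after the last one. Preprocessing in time polynomial in $n$ is allowed. Polynomial delay for Problem 1 is an open question [19], and the standard methods do not apply directly. Reverse search needs a local move that connects all solutions, and none is known. Binary partition needs to decide whether a set of segments extends to a polygon, which is NP-complete [15].

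Our main result answers this question positively (Theorem 3). If $k$ points lie in the interior of the convex hull, Problem 1 can be solved with delay $O(k\log^2k)$ and polynomial space. Each polygon is reported by its at most $2k$ edges that are not hull edges, and writing out all its vertices takes $O(n)$ more time. Problem 2 can be solved with delay $O(n\log^2n)$ and polynomial space (Theorem 4).

Our approach resembles an idea that Conte, Grossi, Kobayashi, Kurita, Rucci, Uno and Wasa [6] use to list graphlets in time independent of the graph size. Most nodes of an enumeration tree lie near its bottom. If the instances there are *trimmed* to small kernels, the cost of the upper nodes is absorbed by the many solutions below them.

Our algorithm uses a tree whose top takes exponential time. The top guesses a small fraction of the edges of the polygon, chosen so that the trimmed instance splits into independent kernels with $O(1)$ interior points each. The bottom lists all combinations of kernel solutions. We prove that the entire top takes fewer steps than there are polygons in an explicit family, and we output members of that family while the top is running.

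### 1.1 Related Work

Yamanaka et al. [19] discuss the question above and give a polynomial-delay algorithm for the larger class of *surrounding polygons*, which may leave points in their interior. Eppstein [8] proved that the number of surrounding polygons is polynomial in $n$ and $N$. Filtering them therefore lists polygonalizations in time $(nN)^{O(1)}$, and he obtained the same bound for Hamiltonian paths. To our knowledge these are the best output-sensitive bounds. They allow collinear points, which we do not, but they give neither polynomial delay nor polynomial time per solution.

Wettstein [18] lists several classes of non-crossing graphs in polynomial time per solution after exponential preprocessing. For perfect matchings he obtains polynomial delay, in exponential space, by outputting easy solutions during the preprocessing. We reuse this device. Marx and Miltzow [13] count polygonalizations in $n^{O(\sqrt n)}$ time by dynamic programming. Their space bound is superpolynomial, and their time bound exceeds every polynomial in $nN$ when $k=o(\sqrt n)$.

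Several of our ingredients have earlier sources. Section 3 is a constructive form of Eppstein's lower bound on $N$ [8]. From it we take paths that step to visible hull vertices and the distribution of points over hull edges. The bridge step comes from Abellanas et al. [1]. Combining a sampled vertical decomposition [5] with planar separators is known from approximation schemes [2], including one for counting non-crossing structures [11]. Exact enumeration needs more: every solution must be covered, only a few times, by products that contain nothing but solutions. Section 4 constructs such a cover.

## 2 Preliminaries

### 2.1 Notation

We work on a real RAM with $O(\log n)$-bit integer words, and logarithms are binary. After a shear, all points have distinct $x$-coordinates. Let $\Omega=\operatorname{conv}(A)$, let $h$ be the number of hull vertices, and let $K$ be the set of the $k=n-h$ interior points. For $k\ge1$ we write
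$$\Lambda=2n/k\ \ge 2 .$$

Two segments *cross* if they share a point interior to both. An *inner edge* is a segment between two points of $A$, at least one of which is in $K$. A *pocket* is a path of inner edges that joins the two ends of a hull edge, called its *lid*, and whose inner vertices lie in $K$. A *solution* is a non-crossing union of pockets with distinct lids whose sets of inner vertices partition $K$. It has at most $2k$ edges.

A simple polygon visits its hull vertices in their cyclic order. This gives the following correspondence.

**Observation 1.** Replacing the lids by their pockets in $\partial\Omega$ is a bijection from solutions to polygonalizations.

A solution is determined by the two neighbors of each point of $K$. Hence, for $k$ below a constant $k_0$, all solutions can be found and stored during preprocessing. From now on $k\ge k_0$, where $k_0$ is sufficiently large.

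### 2.2 Basic techniques for efficient enumeration

In the terminology of [6], we *trim* a subproblem by including the edges that are mandatory in it and deleting those that are unnecessary. The analysis in [6] uses Uno's push-out condition [17] to compare each node with its children. We instead compare the whole top of the tree with a lower bound on the number of leaves.

We use three published results.

- **(T1)** [12] There is a constant $c_0$ such that, for any planar graph with $k$ vertices and any integer $r\ge1$, one can find in deterministic polynomial time at most $c_0k/\sqrt r$ vertices whose removal leaves components with at most $r$ vertices each.
- **(T2)** [3] There is a constant $c_1\ge 1$ such that any $y$ points in the plane span at most $c_1^{\,y}$ non-crossing straight-line graphs.
- **(T3)** [14] The convex hull of at most $k$ points can be maintained in $O(\log^2k)$ time per insertion or deletion. Tangents from a point and intersections with a line can be found within the same time.

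### 2.3 Obtaining delay bounds

An *enumerator* answers each request with a new element of its set, or reports that it is exhausted. The first lemma is the union technique of Durand and Strozecki [7].

**Lemma 2.** Given enumerators for $\mathcal S_1,\dots,\mathcal S_m$, there is an enumerator for their union that answers a request using at most one request to each of them and at most $m$ tests of the form $P\in\mathcal S_{i+1}\cup\dots\cup\mathcal S_m$.

*Proof.* Let $U_m$ be the enumerator of $\mathcal S_m$. For $i<m$, the enumerator $U_i$ requests an element $P$ of $\mathcal S_i$. If $P$ exists and is not in $\mathcal S_{i+1}\cup\dots\cup\mathcal S_m$, it returns $P$. Otherwise it returns the answer of $U_{i+1}$ to one request.

Until $\mathcal S_i$ is exhausted, each forwarded request corresponds to a different element of $\mathcal S_{i+1}\cup\dots\cup\mathcal S_m$, so $U_{i+1}$ does not run out early. By induction, $U_i$ lists $\mathcal S_i\cup\dots\cup\mathcal S_m$ without repetition. ∎

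The second lemma is a form of Wettstein's device [18].

**Lemma 3.** Let $\mathcal E\subseteq\mathcal S$ be a set that can be listed with delay $d$ and whose members can be recognized in time $d$. Suppose an algorithm lists $\mathcal S$ and marks at most $|\mathcal E|$ of its steps as *setup steps*, and that its delay is at most $d$ when setup steps are not counted. Then $\mathcal S$ can be listed with delay $O(d)$, in the combined space of these procedures.

*Proof.* Run the algorithm, and pass on those outputs that are not in $\mathcal E$. An *event* is a setup step or a suppressed output. At every second event, output the next member of $\mathcal E$. There are at most $2|\mathcal E|$ events, so a member is always available. When the algorithm stops, output the rest of $\mathcal E$.

Each element of $\mathcal S$ is output once. At most two events separate consecutive outputs, so the delay is $O(d)$. ∎

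## 3 Enumeration of easy polygonalizations

This section builds the family $\mathcal E$ for Lemma 3. We first construct paths between two given hull vertices, and then use them as pockets.

### 3.1 Paths with prescribed endpoints

Let $s\ne t$ be vertices of $\operatorname{conv}(Q)$. Let $\lambda$ be a line that passes through $t$ and no other point of $Q$, and that has points of $Q$ on both sides. The *bridge* of $Q$ is the edge of $\operatorname{conv}(Q)$ that $\lambda$ crosses. It is not incident with $t$.

**Lemma 4.**

(a) $Q$ has a non-crossing Hamiltonian $s$–$t$ path.

(b) Suppose that $s$ is an endpoint of the bridge and that each side of $\lambda$ contains at least $a$ points of $Q\setminus\{s\}$. For each of the $2^a$ sequences of $a$ sides, there is such a path whose first $a$ vertices after $s$ lie on these sides.

In both cases the path can be computed in $O(|Q|\log^2|Q|)$ time.

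*Proof.* Let $Q'=Q\setminus\{s\}$. We move from $s$ to a vertex $s'$ of $\operatorname{conv}(Q')$ such that the segment $ss'$ meets $\operatorname{conv}(Q')$ only in $s'$. We then continue with $Q'$ and $s'$. The rest of the path lies in $\operatorname{conv}(Q')$, so no crossing arises.

For (a), if $Q'=\{t\}$ we move to $t$. Otherwise the tangents from $s$ touch two different vertices of $\operatorname{conv}(Q')$, and we choose one that is not $t$.

For (b), if $a=0$ we use (a). Otherwise $Q'$ has a bridge $uw$. If $s$ were on the same side of the line $uw$ as $t$, then $uw$ would be an edge of $\operatorname{conv}(Q)$, and hence the bridge of $Q$. This is impossible, because $s$ is an endpoint of the bridge of $Q$. So both $u$ and $w$ are allowed choices for $s'$. We choose the one on the prescribed side, and the hypothesis then holds with $a-1$.

Each step takes $O(\log^2|Q|)$ time by (T3). ∎

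**Corollary 5.** If $d$ points of $Q$ lie in the interior of $\operatorname{conv}(Q)$, then $Q$ has $2^{\lfloor d/2\rfloor}$ non-crossing Hamiltonian $s$–$t$ paths, indexed by bit strings. A path can be computed from its string, and the string from the path, in $O(|Q|\log^2|Q|)$ time.

*Proof.* For $d\le1$, use Lemma 4(a). Otherwise choose $\lambda$ with at least $\lfloor d/2\rfloor$ interior points on each side. Walk from $s$ along the boundary of $\operatorname{conv}(Q)$, avoiding $t$, until an endpoint of the bridge is first reached.

This walk visits no interior point. It meets the hull of the unvisited points and the current vertex only at that vertex, and this hull has the same bridge. Continue by Lemma 4(b). The string is read from the sides of the vertices that follow the walk. ∎

### 3.2 A large family of solutions

**Theorem 1.** There is a set $\mathcal E$ of at least $\Lambda^{k/200}$ solutions that, after polynomial preprocessing, can be listed with delay $O(k\log^2k)$. Its members can be recognized in time $O(k\log^2k)$.

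*Proof.* We distinguish three cases.

*Case 1: $h\ge k/16$.* Choose a diagonal of $\Omega$ that splits the hull edges as evenly as possible. One side contains $k'\ge k/2$ points of $K$, which we call *distant*. Let $h_0,\dots,h_g$ be the hull vertices along the other side, including the ends of the diagonal. Then $g\ge h/3\ge n/51$.

Given nonnegative integers $a_1,\dots,a_g$ with sum $k'$, process the indices $i$ with $a_i>0$ in increasing order. Take unused points of $K$ in angular order around $h_i$, starting from the direction of $h_{i-1}$, until $a_i$ distant points have been taken. For the last index, take all unused points. The path from $h_{i-1}$ through the taken points, in this order, to $h_i$ is a non-crossing pocket.

Suppose $i$ is not the last index, and let $q$ be the last point taken. Since $q$ is distant, the segment $h_iq$ crosses the diagonal. The line $h_iq$ therefore has the new pocket in one closed half-plane, and has $h_{i+1},\dots,h_g$ and all unused points strictly on the other side. Hence later pockets do not cross this one, and we obtain a solution.

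The numbers $a_i$ are recovered by counting distant points in the pockets. With $j=\lfloor k/102\rfloor$, the number of solutions obtained is
$$\binom{k'+g-1}{k'}\ \ge\ \binom{j+g-1}{j}\ \ge\ (g/j)^j\ \ge\ \Lambda^{j}\ \ge\ \Lambda^{k/200}.$$

We represent $(a_i)$ as a nondecreasing sequence of $k'$ indices, which can be advanced in $O(k)$ time. The next point in angular order is a tangent point of the hull of the unused points. So (T3) builds each solution in $O(k\log^2k)$ time.

In the other two cases $h<k/16$. Then $\Lambda<4$, and $2^{k/100}$ solutions suffice.

*Case 2: at least $k/2$ points lie in the interior of $\operatorname{conv}(K)$.* Fix a hull edge $st$ and apply Corollary 5 to $K\cup\{s,t\}$. This gives at least $2^{\lfloor k/4\rfloor}$ solutions, each with a single pocket.

*Case 3: $\operatorname{conv}(K)$ has more than $k/2$ vertices.* Fix $o\in K$ and split $\Omega$ into the $h$ triangles spanned by $o$ and a hull edge. For each triangle, let $Q_i$ consist of the ends of its hull edge and the points of $K$ in its interior. Add $o$ to $Q_1$. Apply Corollary 5 to each $Q_i$ that contains a point of $K$, with the hull edge as lid. Pockets in different triangles do not cross, so every combination is a solution.

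Consider the vertices of $\operatorname{conv}(K)$ interior to one triangle, in angular order around $o$. Let $u$ be the first, $w$ the last, and $v$ any other. As a vertex of $\operatorname{conv}(K)$, the point $v$ is not in the triangle $ouw$. The ray from $o$ through $v$ thus meets the segment $uw$ before $v$ and the hull edge after $v$. So $v$ is interior to $\operatorname{conv}(Q_i)$.

The sets $Q_i$ therefore have at least $k/2-1-2h$ interior points in total. The number of independent bits is at least $(k/2-1-3h)/2\ge k/100$.

In every case we list $\mathcal E$ by running through the indices. To test a solution, we read off its would-be index, rebuild the member with that index, and compare. ∎

## 4 Enumeration of all polygonalizations

Let $p>0$ be a small constant such that $1/p$ is an even integer and $e^{-1/(2p)}\le p^7/8$. Its value is fixed in Lemma 11. Put
$$J=p^{-2},\qquad r=p^{-6}.$$

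The algorithm has three levels:

- It chooses a *sample* of about $pk$ interior points from a list of $O(\log k)$ samples.
- It guesses the edges at the sample and a few further edges, and trims the instance.
- It solves the resulting kernels and lists all combinations of their solutions.

### 4.1 Heavy points and light samples

Let $P$ be a solution and let $R\subseteq K$. A point $v\in K$ is *heavy* if, on the upward or the downward open vertical ray from $v$, the first $J$ edges of $P$ exist and have no endpoint in $R$. We call $R$ *light for $P$* if $|R|\le2pk$ and at most $p^7k$ points are heavy.

**Lemma 6.** In polynomial time one can construct $R_1,\dots,R_m\subseteq K$, with $m=O(\log k)$, such that for every solution $P$ some $R_i$ is light. Given $P$, all samples that are light for it can be found in $O(k\log k)$ time.

*Proof.* Let $\beta=p^{11}$, $M=4^{1/\beta}$ and $\ell=\lceil\log k\rceil$. We assign to each $v\in K$ a word $\gamma(v)\in[M]^\ell$ so that any two words agree in at most $\beta\ell$ positions. This is the greedy Gilbert–Varshamov construction. A chosen word excludes at most a fraction $2^\ell M^{-\beta\ell}=2^{-\ell}\le1/k$ of all words, so $k$ words can be chosen. There are $k^{O(1)}$ words to examine.

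The samples are the sets $\{v:\gamma(v)_i\in I\}$ for $i\in[\ell]$ and $I\subseteq[M]$. There are $\ell2^M=O(\log k)$ of them.

Fix $P$. Choose $i$ uniformly at random, and put each symbol into $I$ independently with probability $p$. The expected sample size is $pk$.

Consider a ray that meets at least $J$ edges. Each edge has an endpoint in $K$, and all degrees are at most two. So we can fix $J/2$ distinct points of $K$ among the endpoints of the first $J$ edges. Two of them have the same symbol at position $i$ with probability at most $J^2\beta/8=p^7/8$. If their symbols are distinct, the sample misses all of them with probability $(1-p)^{J/2}\le p^7/8$.

Each point has two rays, so the expected number of heavy points is at most $p^7k/2$. By Markov's inequality, each of the two conditions for being light fails with probability less than $1/2$. Hence some sample is light.

For the last claim, a plane sweep over $P$ finds the first $J$ edges on all rays in $O(k\log k)$ time. Each sample is then checked in $O(k)$ time. ∎

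We discard all samples with more than $2pk$ points.

### 4.2 Trimming the instance

Fix a sample $R$. Let $S$ be a non-crossing set of inner edges, of maximum degree at most two, each of which has an endpoint in $R$. For a solution $P$, we will take $S$ to be the set of its edges with an endpoint in $R$.

The *wall* of $v\in K$ is the vertical segment that extends from $v$, up and down, until it reaches $\partial\Omega$ or an edge of $S$ not incident with $v$. Thus $v$ is heavy exactly when one half of its wall is crossed by at least $J$ edges of $P$.

The walls and the edges of $S$ cut the interior of $\Omega$ into open *cells*. A cell *touches* the points of $K$ in its closure. Let $\Gamma$ be the graph on $K$ in which two points are adjacent if some cell touches both.

**Lemma 7.** The graph $\Gamma$ is planar and has maximum degree at most four. If the closure of a cell meets the relative interior of the wall of $v$, then the cell touches $v$.

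*Proof.* The corners of a cell are hull vertices, points of $K$, and ends of walls. At each of them the angle is at most $\pi$, so cells are convex.

A point touched by a cell is a leftmost or rightmost point of its closure, because a wall passes through it. The $x$-coordinates are distinct, so a cell touches at most two points. At most four segments leave a point $v$, namely two half-walls and two edges of $S$. So at most four cells touch $v$, and $v$ has degree at most four. Drawing each edge of $\Gamma$ through a cell that defines it shows that $\Gamma$ is planar.

No wall or edge of $S$ meets the relative interior of the wall of $v$ except at $v$. Hence a side of a cell that runs along this wall contains $v$. ∎

Apply (T1) to $\Gamma$. We obtain a set $Z\subseteq K$, determined by $S$, with $|Z|\le c_0p^3k$. The components of $\Gamma-Z$ are called *parts*, and each has at most $r$ points.

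Consider an inner edge $e\notin S$ that does not cross $S$. It meets at least one wall, since it has an endpoint in $K$, and it meets walls only in their relative interiors. These walls cut $e$ into open pieces, each of which lies in a cell. Lemma 7 gives the following.

**Observation 8.** The points whose walls $e$ meets, taken in order along $e$, form a path in $\Gamma$. Every cell that $e$ passes through touches one of these points.

Let $B$ consist of $R$ and all hull vertices incident with $S$. An inner edge is *free* if it has no endpoint in $B$, crosses no edge of $S$, and meets no wall of a point of $Z$. By Observation 8, all walls met by a free edge come from a single part. We say that the edge *belongs* to that part.

**Lemma 9.** Free edges that belong to different parts are disjoint as closed segments.

*Proof.* Suppose two such edges share a point $x$. It is not on a wall, since the point defining that wall would lie in both parts. So $x$ lies in a cell, or it is a hull vertex outside $B$. In the latter case no wall or edge of $S$ reaches $x$, so both edges enter the same cell from $x$.

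Either way, the two edges pass through a common cell. By Observation 8, this cell touches a point of each part. These two points are adjacent in $\Gamma$, a contradiction. ∎

We now show that a light sample leaves few edges that are not free.

**Lemma 10.** If $R$ is light for $P$, then $P$ has at most $(18+2c_0)pk$ non-free edges.

*Proof.* We have $|S|\le2|R|\le4pk$. Each edge of $S$ has at most one hull endpoint, so at most $4pk$ further edges of $P$ have an endpoint in $B$. Every other non-free edge meets the wall of a point of $Z$.

The wall of a point that is not heavy meets at most $2J$ edges of $P\setminus S$: two incident with the point, and at most $J-1$ on each half. Over all such points of $Z$, this gives at most $2J|Z|\le2c_0pk$ edges.

Let $e$ be a remaining non-free edge. Follow it from an endpoint $u\in K$ to the first wall of a point $z\in Z$. Then $z$ is heavy. By Observation 8, either $u=z$, or $u$ lies in one of the at most four parts adjacent to $z$. There are at most $(4r+1)p^7k\le5pk$ such points $u$, and they are incident with at most $10pk$ edges. ∎

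### 4.3 Partition strategy

We partition the solutions for which $R$ is light according to a *signature* $\sigma=(Y,\pi,L)$, defined as follows.

- $Y$ consists of the non-free edges of $P$, together with the first and last edge of every pocket that contains a non-free edge.
- $\pi$ pairs up the *ports*, which are the points of $K$ incident with exactly one edge of $Y$. Two ports are paired if they are the ends of a maximal subpath of a pocket that avoids the edges of $Y$.
- $L$ is the set of heavy points.

A pocket that contains an edge of $Y$ starts and ends with edges of $Y$, so $\pi$ is a perfect pairing of the ports. Consecutive edges of a subpath avoiding $Y$ are free and share a point. By Lemma 9 they belong to the same part, so paired ports lie in the same part. By Lemma 10,
$$|Y|\le c_2pk,\qquad\text{where } c_2=54+6c_0 .$$

Given $R$, the signature determines $S$, and hence the walls, the parts and the free edges. Following the edges of $Y$ and the pairs of $\pi$, we also find the lids of the pockets that contain an edge of $Y$. We call these lids *reserved*.

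A *candidate* is a triple $(Y,\pi,L)$ of the following form. The set $Y$ is a non-crossing set of at most $c_2pk$ inner edges, of maximum degree at most two. The map $\pi$ sends each port to a point of the same part. The set $L\subseteq K$ has at most $p^7k$ points. A candidate is *valid* if it is the signature of a solution for which $R$ is light. The signature of every such solution is a candidate.

**Lemma 11.** If $p$ is sufficiently small, then all candidates for $R$ can be generated in time $\Lambda^{k/400}n^{O(1)}$ and polynomial space.

*Proof.* Let $y=2c_2pk$. For small $p$ and large $k$ we have $1\le y\le n$. There are at most $(en/y)^y$ subsets of $A$ with at most $y$ points. This bounds the number of choices for $L$ and for the set of endpoints of $Y$.

Given the endpoints, there are at most $c_1^{\,y}$ choices for $Y$ by (T2). There are at most $r^y$ choices for $\pi$. Since $en/y\le\Lambda/p$ and $\Lambda\ge2$, the total is at most
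$$\left(\Lambda^2c_1p^{-8}\right)^y\ \le\ \Lambda^{\,2c_2p\,\left(2+\log(c_1p^{-8})\right)\,k}.$$
The constants $c_1$ and $c_2$ do not depend on $p$. We fix $p$ small enough that the exponent is at most $k/400$.

Non-crossing sets of bounded size are closed under taking subsets. So they can be listed by backtracking, with polynomial time per set and polynomial space. The choices of $\pi$ and $L$ are listed directly. ∎

Within the class of a valid signature, the edges of $Y$ are mandatory and all other non-free edges are unnecessary. What remains is one kernel per part. For a part $D$, let $\mathcal F_D$ be the family of all sets $F$ of free edges outside $Y$ that belong to $D$ and satisfy the following conditions.

1. $Y\cup F$ is non-crossing.
2. $F$ is the union of one path joining each pair of $\pi$ in $D$, and of zero or more pockets with distinct, non-reserved lids. The sets of inner vertices of these paths and pockets partition the points of $D$ that are not incident with $Y$.
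3. A point $v\in D$ lies in $L$ if and only if one half of its wall is crossed by at least $J$ edges of $Y\cup F$.

**Lemma 12.** Let $\sigma$ be valid. The solutions with signature $\sigma$ are exactly the sets
$$Y\cup\bigcup_D F_D\qquad\text{with }F_D\in\mathcal F_D\text{ for every part }D .$$
Different choices give different solutions, and $R$ is light for all of them.

*Proof.* Let $P$ have signature $\sigma$. The set $P\setminus Y$ consists of the subpaths joining paired ports and of the pockets without an edge of $Y$. By Lemma 9, each of these belongs to a single part. Let $F_D$ be the union of those that belong to $D$. Conditions 1 and 2 hold. Every edge that crosses the wall of a point of $D$ lies in $Y$ or belongs to $D$, so condition 3 holds as well.

Conversely, fix one solution $P$ with signature $\sigma$, and let $P'$ be any of the displayed unions. By condition 1 and Lemma 9, $P'$ is non-crossing.

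Take each pocket of $P$ that contains an edge of $Y$, and replace its subpaths between paired ports by the corresponding paths of the sets $F_D$. The result is a pocket of $P'$ with the same lid. The rest of $P'$ consists of the pockets allowed by condition 2. Their lids are not reserved. They are distinct within a part by condition 2, and distinct across parts by Lemma 9.

Every point of $Z$ has both its edges in $Y$. Together with condition 2, this shows that each point of $K$ is an inner vertex of exactly one pocket. So $P'$ is a solution.

Free edges have no endpoint in $R$. Hence $P$ and $P'$ have the same set $S$, the same parts and the same non-free edges. The pockets of $P'$ that contain non-free edges are those obtained from $P$ above, and they keep their first and last edges. So $P'$ has the same $Y$ and $\pi$ as $P$.

The walls of $Z$ are crossed only by edges of $Y$. With condition 3, this shows that the set of heavy points of $P'$ is $L$. Thus $P'$ has signature $\sigma$, and $R$ is light for it. Finally, $F_D$ can be recovered as the set of edges of $P'\setminus Y$ that belong to $D$. ∎

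**Algorithm 1.** Lists the solutions for which $R$ is light.

```
ENUM-SAMPLE(R):
1  for each candidate σ = (Y, π, L):
2      compute S, Z, the parts, the reserved lids and all families F_D
3      if one of these is undefined, or some F_D is empty: continue
4      P ← Y together with the first member of each F_D
5      if P is not a solution with signature σ: continue
6      for each choice of one member from every F_D:
7          output Y together with the chosen members
```

### 4.4 Time complexity analysis

We mark all steps outside lines 6–7 as setup steps.

**Theorem 2.** Algorithm 1 lists each solution for which $R$ is light exactly once, and lists nothing else. It uses polynomial space and $\Lambda^{k/400}n^{O(1)}$ setup steps. Its delay, not counting setup steps, is $O(k)$.

*Proof.* By Lemma 12, every valid candidate passes lines 3 and 5. Conversely, a candidate that passes line 5 is the signature of a solution. Since $|R|\le2pk$ and $|L|\le p^7k$, it is valid. Each solution has one signature, so correctness follows from Lemma 12.

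Every edge that belongs to $D$ has an endpoint in $D$. A member of $\mathcal F_D$ is therefore specified by naming at most two neighbors for each of at most $r$ points. Exhaustive search builds $\mathcal F_D$ from at most $(n+1)^{2r}$ possibilities. Thus lines 2–5 take polynomial time and space per candidate, and Lemma 11 bounds the number of setup steps.

Lines 6–7 advance a mixed-radix counter with at most $k$ digits and write at most $2k$ edges. ∎

### 4.5 Generating all polygonalizations using Algorithm 1

It remains to remove repetitions between samples and to cover the setup time.

**Algorithm 2.** Lists all polygonalizations.

```
GEN-ALL(A):
1  construct the samples R_1, ..., R_m                       (Lemma 6)
2  prepare the easy family E                                 (Theorem 1)
3  let U enumerate the union of ENUM-SAMPLE(R_i), i = 1..m   (Lemma 2)
4  run U, interleaved with the enumeration of E              (Lemma 3)
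```

**Theorem 3.** Let $A$ be a set of $n$ points in general position, $k$ of which are interior to its convex hull. After $n^{O(1)}$ preprocessing time, the polygonalizations of $A$ can be listed deterministically with delay $O(k\log^2k)$ and $n^{O(1)}$ space. For bounded $k$ the delay is $O(1)$.

*Proof.* The case $k<k_0$ was treated in Section 2.1. Otherwise, let $\mathcal S_i$ be the set of solutions for which $R_i$ is light. By Lemma 6 these sets cover all solutions, and each membership test required by Lemma 2 takes $O(k\log k)$ time.

By Theorem 2 and Lemma 2, the enumerator $U$ lists every solution once. Not counting setup steps, its delay is $O(mk\log k)=O(k\log^2k)$.

All $m$ copies of Algorithm 1 together take at most $\Lambda^{k/400}n^C$ setup steps, for a constant $C$ that does not depend on $k_0$. Since $\Lambda\ge2$, we have $n\le\Lambda k\le\Lambda^{1+\log k}$. Choose $k_0$ so that $C(1+\log k)\le k/400$ for all $k\ge k_0$. The number of setup steps is then at most
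$$\Lambda^{k/400}\cdot\Lambda^{k/400}=\Lambda^{k/200}\le|\mathcal E|$$
by Theorem 1. Lemma 3 now gives delay $O(k\log^2k)$.

We store $O(\log k)$ enumerators of polynomial size and one enumerator for $\mathcal E$, so the space is polynomial. ∎

### 4.6 Modifications for Hamiltonian paths and perfect matchings

For Problem 2, let $K$ be the entire input. Let $\Omega$ be a triangle with three dummy vertices that contains $K$ in its interior. No edge may use a dummy vertex. Now $k$ is the number of input points and $\Lambda<4$, so an easy family of size $2^{k/100}$ suffices.

Sections 4.1 and 4.2 use only three properties of a solution: it is non-crossing, its degrees are at most two, and each edge has an endpoint in $K$. They therefore apply unchanged. In the signature, $Y$ is now exactly the set of non-free edges. Condition 2 and the easy family change as follows.

*Hamiltonian paths.* The signature also records the two ends of $P$, and $\pi$ pairs the two ends of each maximal path of $P\setminus Y$. There are at most $2|Y|+2$ such ends, so the bound of Lemma 11 grows by a factor of at most $k^2r^2$. Condition 2 asks for one path for each pair of $\pi$ in $D$. The inner vertices of these paths must partition the points of $D$ that occur in neither $Y$ nor $\pi$. Replacing the maximal paths of $P\setminus Y$ in this way gives another Hamiltonian path with the same ends.

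For the easy family, choose a vertex $t$ of $\operatorname{conv}(K)$ and a line through $t$ that splits the other points evenly. Let $s$ be an endpoint of the bridge. Lemma 4(b) gives $2^{\lfloor(k-1)/2\rfloor-1}$ paths, which are listed and recognized through their sequences of sides.

*Perfect matchings.* Let $k$ be even. The signature is $(Y,L)$, and condition 2 asks for a perfect matching of the points of $D$ not covered by $Y$. Every combination of such matchings with $Y$ is a perfect matching of $K$.

For the easy family, sort the points by $x$-coordinate and split them into consecutive groups of four, matching a leftover pair if there is one. Each group has at least two non-crossing perfect matchings. Fixing two per group gives $2^{\lfloor k/4\rfloor}$ solutions, which are listed and recognized in $O(k)$ time each.

In both cases, the parts of Lemma 12 concerning crossings, $S$ and $L$ are unchanged. So are the proofs of Theorems 2 and 3.

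**Theorem 4.** After $n^{O(1)}$ preprocessing time, the non-crossing Hamiltonian paths of $n$ points in general position can be listed deterministically with delay $O(n\log^2n)$ and $n^{O(1)}$ space. The same holds for their non-crossing perfect matchings.

## 5 Conclusions and Future Work

Polygonalizations of points in general position can be listed with polynomial delay and polynomial space. The delay depends only on the number $k$ of interior points, and it is within a factor $O(\log^2k)$ of the time needed to write the non-hull edges. The algorithm needs neither an extension test nor a local move between polygons.

The result has two limitations. First, the hidden constants and the exponents in the preprocessing and space bounds are very large, so the algorithm is not practical. Second, it assumes general position. When most points are collinear, the lower bound of Theorem 1 can fail, and Eppstein's output-polynomial bound [8] remains the best we know. Polynomial delay for such inputs is left open. So is constant amortized time, which is known for linear extensions and spanning trees [9, 16] and is approached for triangulations [10].
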